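\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Lk}{\mathcal{L}^{(k)}}
\newcommand{\gb}{\bar g}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}

\title{Maximal $g$-Leakage for Arbitrary Gain Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximal $g$-leakage under $k$ guesses measures how much an observation helps an adversary whose reward is a function $g$ of its probability of guessing correctly. Kurri, Sankar, and Kosut proved that it equals maximal leakage if $g$ is concave, $g(0)=0$, and $0<g'(0)<\infty$. We find the necessary and sufficient condition, among all bounded non-negative gains: equality holds for every joint distribution exactly when $\limsup_{t\downarrow0}\gb(2t)/\gb(t)=2$, where $\gb$ is the non-decreasing concave envelope of $g$. We also characterize the non-decreasing gains that yield a R\'enyi capacity of finite order, and determine the leakage rate of every gain over independent repetitions. We prove that maximal $\alpha$-leakage does not depend on the number of guesses, which answers a question of the same authors. Finally, we give an information radius formula for the limit of many guesses. For continuous, concave, non-decreasing gains with $g(0)=0$, it determines the leakage under $k$ guesses to within $-\log(1-k^ke^{-k}/k!)$. This error is optimal for every $k$, and for $k=1$ it is NP-hard to do better.
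\end{abstract}

\section{Introduction}
How much does an observation $Y$ reveal about a secret $X$, and how much does the answer depend on the way an adversary scores its guesses? Issa \emph{et al.}~\cite{IWK} let the adversary choose a randomized function $U$ of $X$ and compared its chances of guessing $U$ with and without $Y$. The result, \emph{maximal leakage}, is Sibson mutual information of order infinity. Liao \emph{et al.}~\cite{Liao1,Liao2} scored the adversary by a power of its probability of success. Their \emph{maximal $\alpha$-leakage} is the R\'enyi capacity of order $\alpha$.

Kurri \emph{et al.}~\cite{KSK} allowed a general gain function $g$ and $k$ guesses. Their main theorem identifies the resulting \emph{maximal $g$-leakage} with maximal leakage when $g$ is concave, $g(0)=0$, and $0<g'(0)<\infty$. They asked what happens for general gains, and whether additional guesses can increase maximal $\alpha$-leakage. We take up both questions.

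\subsection{Related Work}
The closest work is \cite{KSK}. Besides the theorem above, it shows that additional guesses cannot decrease maximal $\alpha$-leakage, and it evaluates the gain $1+t$ for one guess and binary $X$ and $Y$. That maximal leakage is an upper bound for all non-negative gains goes back to Alvim \emph{et al.}~\cite{Alvim} and to \cite{IWK}. Later papers change the way gains are averaged~\cite{Gilani,ZS}, give further leakage interpretations of $\alpha$-mutual information~\cite{KY}, or use guesswork~\cite{KMP}. To our knowledge, they leave the two questions above open.

Several of our tools are borrowed. Splitting each input letter into many letters is the shattering construction of \cite{IWK,Liao1}. The scales at which a gain can be compared with a power are P\'olya peaks, whose possible orders were determined by Drasin and Shea~\cite{DS}. The constant $1-k^ke^{-k}/k!$ is the correlation gap of Yan~\cite{Yan}. Barman \emph{et al.}~\cite{BF,BFGG} showed that it governs the accuracy of the meta-converse for list decoding, and our comparison with Poisson variables follows the convex order idea of \cite{BFGG}. Our hardness result rests on a strengthening, by Ezra \emph{et al.}~\cite{EFS}, of Feige's theorem on maximum coverage~\cite{Feige}.

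\subsection{Main Contributions}
\begin{itemize}
\item For each $k$, we determine exactly which gains give maximal leakage (Theorem~\ref{thm:iff}). No concavity, monotonicity, or continuity is assumed.
\item We show that every gain has the leakage rate of a power (Theorem~\ref{thm:index}), and characterize the non-decreasing gains for which this is exact in one shot (Theorem~\ref{thm:renyi}).
\item We prove that maximal $\alpha$-leakage is independent of $k$ for all $\alpha\in(0,1)\cup(1,\infty)$ (Theorem~\ref{thm:alpha}).
\item We obtain a single-letter formula that is exact as $k\to\infty$ (Theorem~\ref{thm:radius}). For regular gains that vanish at zero, we find its exact worst-case error at every $k$, and show that no efficient algorithm is more accurate at $k=1$ unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:sharp}).
\end{itemize}

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:renyi} relates maximal $g$-leakage to R\'enyi capacities, and Section~\ref{sec:radius} develops the radius formula. Proofs are collected in the appendices.

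\section{Preliminaries}\label{sec:prelim}
\emph{Notation.} Alphabets are finite and logarithms are natural. We delete the letters of $\cX$ that have probability zero, and write $W=P_{Y|X}$ and $W_x=W(\cdot|x)$. The letter $Q$ denotes a distribution on $\cY$. A \emph{gain function} is any $g:[0,1]\to[0,\infty)$ with $0<G:=\sup g<\infty$. Without this last condition, the ratio in \eqref{eq:def} below is $0/0$ or $\infty/\infty$.

A strategy for guessing $U$ in $k$ attempts matters only through the probabilities $t_u$ that $u$ is among the guesses. The attainable vectors form the convex hull of the indicators of non-empty sets of at most $k$ letters, which is
\[
\mathcal T_k=\Big\{t\in[0,1]^{\cU}:1\le\sum_ut_u\le k\Big\}.
\]
For $f\in[0,\infty)^{\cU}$, put $V_g(f)=\sup_{t\in\mathcal T_k}\sum_uf_ug(t_u)$. This functional is monotone, positively homogeneous, and subadditive. If $g$ is non-decreasing, the constraint $\sum_ut_u\ge1$ can be dropped.

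\begin{definition}[Maximal $g$-leakage under $k$ guesses~\cite{KSK}]
With the supremum taken over non-constant $U$,
\begin{equation}\label{eq:def}
\Lk_g=\Lk_g(X\to Y)=\sup_{U:U-X-Y}\log\frac{\sum_yV_g(P_{UY}(\cdot,y))}{V_g(P_U)}.
\end{equation}
\end{definition}
Subadditivity and the bound $P_{UY}(u,y)\le P_U(u)\max_xW(y|x)$ give the known inequalities
\begin{equation}\label{eq:trivial}
0\le\Lk_g\le I_\infty^{\mathrm S}(X;Y):=\log\sum_y\max_xW(y|x).
\end{equation}

\begin{definition}[R\'enyi capacity]
For $\alpha\in(0,1)\cup(1,\infty)$,
\begin{equation}\label{eq:cap}
C_\alpha=\max_P\frac{\alpha}{\alpha-1}\log\sum_y\Big(\sum_xP(x)W(y|x)^\alpha\Big)^{1/\alpha},
\end{equation}
and $C_\infty=I_\infty^{\mathrm S}(X;Y)$. We write $E_\sigma=\sigma C_{1/(1-\sigma)}$ for $\sigma\in(0,1]$, and $E_0=0$.
\end{definition}
Let $D_\alpha(P\|Q)=\frac1{\alpha-1}\log\sum_yP(y)^\alpha Q(y)^{1-\alpha}$ and $D_\infty(P\|Q)=\log\max_yP(y)/Q(y)$. We use the classical identity~\cite{Csiszar,vEH}
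\begin{equation}\label{eq:center}
C_\alpha=\min_Q\max_xD_\alpha(W_x\|Q).
\end{equation}
By \eqref{eq:cap} and \eqref{eq:center}, $E_\sigma$ is additive over product channels and equals $\sigma\log M$ for the noiseless channel on $M$ letters. By \eqref{eq:cap}, it is continuous in $\sigma\in[0,1)$.

\begin{definition}[Envelope and index]
A gain is \emph{regular} if it is continuous, concave, and non-decreasing. The \emph{envelope} $\gb$ is the least regular gain above $g$. Explicitly,
\[
\gb(t)=\sup\{\E g(T):\E T\le t\}\quad(0<t\le1),\qquad \gb(0)=\lim_{t\downarrow0}\gb(t),
\]
where $T$ takes finitely many values in $[0,1]$. The \emph{index} of $g$ is
\[
\rho=\rho(g)=\inf\{\sigma\in\mathbb R:K_\sigma<\infty\},\qquad
K_\sigma=\sup_{0<s\le t\le1}\frac{\gb(t)/t^\sigma}{\gb(s)/s^\sigma}.
\]
\end{definition}
This is the upper Matuszewska index of $\gb$ at zero. Since $\gb$ is non-decreasing and $\gb(t)/t$ is non-increasing, we have $\gb(t)\ge Gt$, $K_1=1$, and $0\le\rho\le1$. If $\gb(0)>0$ then $\rho=0$. If $\gb(t)/t$ is bounded then $\rho=1$.

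\section{Maximal $g$-Leakage and R\'enyi Capacities}\label{sec:renyi}
Our first result replaces the hypotheses of \cite[Theorem~1]{KSK} by a condition that cannot be weakened.

\begin{theorem}[Gains that give maximal leakage]\label{thm:iff}
For every gain function $g$ and every $k\ge1$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Lk_g(X\to Y)=I_\infty^{\mathrm S}(X;Y)$ for all $P_{XY}$;
\item[(b)] $\limsup_{t\downarrow0}\gb(2t)/\gb(t)=2$;
\item[(c)] $\rho(g)=1$.
\end{itemize}
If they fail and $g$ is regular, then $\Lk_g(X\to Y)<I_\infty^{\mathrm S}(X;Y)$ whenever $X$ and $Y$ are dependent.
\end{theorem}

\begin{remark}
Condition (b) holds whenever $g(t)\le ct$ for some $c$. This already covers the class in \cite{KSK}, along with gains such as $t^2$ and $\mathbf 1\{t\ge1/2\}$. It also holds for $t\log(e/t)$, so an infinite slope at zero is not in itself an obstruction.
\end{remark}

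Theorem~\ref{thm:iff} is proved in Appendix~\ref{app:iff}. It rests on the following bounds, which cover every value of the index.

\begin{theorem}[Leakage rate of an arbitrary gain]\label{thm:index}
For every gain function $g$, every $k\ge1$, every $P_{XY}$, and every $\sigma\in(0,1]$,
\begin{equation}\label{eq:sandwich}
E_{\rho(g)}\le\Lk_g(X\to Y)\le E_\sigma+\log(4K_\sigma).
\end{equation}
If $(X^n,Y^n)$ consists of $n$ independent copies of $(X,Y)$, then for every sequence of positive integers $k_n$,
\[
\lim_{n\to\infty}\frac1n\mathcal L_g^{(k_n)}(X^n\to Y^n)=E_{\rho(g)}.
\]
\end{theorem}
See Appendix~\ref{app:index} for the proof. We next ask when the lower bound is exact for an index in $(0,1)$.

\begin{theorem}[Gains that give a capacity of finite order]\label{thm:renyi}
Let $g$ be a non-decreasing gain function, $\alpha\in(1,\infty)$, $\sigma=\frac{\alpha-1}\alpha$, and $h=g^{1/\sigma}$. If
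\begin{equation}\label{eq:h}
h\text{ is concave}\quad\text{and}\quad\limsup_{t\downarrow0}h(2t)/h(t)=2,
\end{equation}
then $\Lk_g=\sigma C_\alpha$ for all $k\ge1$ and all $P_{XY}$. Conversely, if this equality holds for one $k\ge2$ and all $P_{XY}$, then \eqref{eq:h} holds. The converse is false for $k=1$.
\end{theorem}
For example, the gain $\sqrt{t(2-t)}$ has leakage $\frac12C_2$ under any number of guesses. The proof is in Appendix~\ref{app:renyi}.

\subsection{Maximal $\alpha$-Leakage Under Multiple Guesses}
Let $\alpha\in(0,1)\cup(1,\infty)$ and $\sigma=\frac{\alpha-1}\alpha$. Maximal $\alpha$-leakage under $k$ guesses, $\mathcal L_\alpha^{(k)\text{-max}}$, is defined in \cite{KSK} by \eqref{eq:def} with $g(t)=t^\sigma/\sigma$ and with $\frac1\sigma\log$ in place of $\log$. For $\alpha<1$ this $g$ is negative, so Theorem~\ref{thm:renyi} does not apply, but its method does.

\begin{theorem}[Additional guesses do not change maximal $\alpha$-leakage]\label{thm:alpha}
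For all $\alpha\in(0,1)\cup(1,\infty)$, all $k\ge1$, and all $P_{XY}$,
\[
\mathcal L_\alpha^{(k)\text{-}\mathrm{max}}(X\to Y)=C_\alpha.
\]
\end{theorem}
The case $k=1$ is due to \cite{Liao1,Liao2}, and the lower bound is \cite[Theorem~5]{KSK}. The upper bound was left open there. Appendix~\ref{app:alpha} gives the proof.

\section{A Radius Formula and the Number of Guesses}\label{sec:radius}
The exact values above do not involve $k$. One might hope for a formula, free of $k$, for every regular gain. We show that there is one up to a universal error, and that this error cannot be reduced. For regular $g$, with the convention $0/0=1$, define
\begin{equation}\label{eq:R}
R_g=\min_Q\ \sup_{t\in[0,1]^{\cX\times\cY}}\log\frac{\sum_{x,y}P_{XY}(x,y)g(t_{xy})}{\sum_xP_X(x)g\big(\sum_yQ(y)t_{xy}\big)}.
\end{equation}
The minimum is attained because the sublevel sets in $Q$ are closed. Put $\gamma_k=1-k^ke^{-k}/k!$.

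\begin{theorem}[Radius formula]\label{thm:radius}
Let $g$ be regular. Then $\sup_k\Lk_g=\lim_{k\to\infty}\Lk_g=R_g$. If also $g(0)=0$, then
\begin{equation}\label{eq:Dg}
R_g=\min_Q\max_x\Delta_g(W_x\|Q),\qquad
\Delta_g(P\|Q):=\sup_{t\in[0,1]^{\cY}}\log\frac{\E_P[g(t_Y)]}{g(\E_Q[t_Y])},
\end{equation}
and for every $k\ge1$,
\begin{equation}\label{eq:gap}
R_g+\log\gamma_k\le\Lk_g\le R_g.
\end{equation}
For a gain that is merely non-decreasing, $\lim_{k\to\infty}\Lk_g=R_{\gb}$.
\end{theorem}

\begin{remark}
For $g(t)=t^\sigma$, H\"older's inequality gives $\Delta_g=\sigma D_{1/(1-\sigma)}$, so \eqref{eq:Dg} extends \eqref{eq:center}. The error $-\log\gamma_k$ is about $0.459$ nats at $k=1$ and is asymptotic to $(2\pi k)^{-1/2}$.
\end{remark}

When $g(0)>0$, the value \eqref{eq:R} can depend on $P_X$ beyond its support. In the following case it is exact at every $k$, which extends \cite[Theorem~2]{KSK} to all output alphabets and all numbers of guesses.

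\begin{corollary}\label{cor:shift}
Let $g(t)=1+t$, $|\cX|=2$, and $p^*=\min_xP_X(x)$. For every $\cY$ and $k$,
\[
\Lk_g=\log\frac{1+p^*\sum_y\max_xW(y|x)}{1+p^*}.
\]
\end{corollary}

\begin{theorem}[Optimality of the radius formula]\label{thm:sharp}
Consider the gains $g(t)=t+bt^\epsilon$ with $b>0$ and $0<\epsilon<1$.
\begin{itemize}
\item[(a)] For every $k$, the supremum of $R_g-\Lk_g$ over $b$, $\epsilon$, and $P_{XY}$ is $-\log\gamma_k$.
\item[(b)] Fix $\ell<-\log\gamma_1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm, given rational $b$, $\epsilon$, and $P_{XY}$, always returns an interval of length $\ell$ that contains $\mathcal L_g^{(1)}$.
\end{itemize}
\end{theorem}
Thus additional guesses can increase the leakage of a regular gain with $g(0)=0$, and the supremum of the increase is exactly $\log\frac e{e-1}$. The results of this section are proved in Appendix~\ref{app:radius}.

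\section{Conclusion}
The index of a gain decides whether it gives maximal leakage, and it fixes the leakage rate over repeated observations. The finer shape of the gain enters through the radius $R_g$. We have not given the exact value for every gain at finite $k$, and Theorem~\ref{thm:sharp} shows that computing it is NP-hard when the gain is part of the input. It remains to find the rate of convergence to $R_g$ when $g(0)>0$, and to treat negative gains other than those in Theorem~\ref{thm:alpha}.

\appendices
\section{Auxiliary Lemmas}
Our upper bounds come from letting an adversary without $Y$ simulate an output and act on it.

\begin{lemma}[Simulation]\label{lem:mix}
Suppose that $Q$, $r>0$, and numbers $d_x$ with $\sum_xP_X(x)d_x\le0$ satisfy
\[
\sum_yW(y|x)g(t_y)\le r\,g(\bar t)+d_x,\qquad \bar t:=\sum_yQ(y)t_y,
\]
for all $x$ and all $t\in[0,1]^{\cY}$. Then $\Lk_g\le\log r$ for all $k$.
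\end{lemma}
\begin{proof}
Take a strategy $(t_{uy})_u\in\mathcal T_k$ for each $y$. The vector $\bar t_u=\sum_yQ(y)t_{uy}$ lies in $\mathcal T_k$ by convexity. Apply the hypothesis to $(t_{uy})_y$, multiply by $P_{UX}(u,x)$, and sum. This gives $\E g(t_{UY})\le r\E g(\bar t_U)\le rV_g(P_U)$.
\end{proof}

For lower bounds, a \emph{configuration} is a finite set $\cA$ of letters with weights $f_a>0$ and labels $x_a\in\cX$. We write $f^y_a=f_aW(y|x_a)$.

\begin{lemma}[Padding]\label{lem:pad}
If $\gb(0)=0$, every non-empty configuration satisfies $\exp\Lk_g\ge\sum_yV_g(f^y)/V_{\gb}(f)$.
\end{lemma}
\begin{proof}
Rescale $f$ so that $\sum_{a:x_a=x}f_a<P_X(x)$ for all $x$. Set $P_{UX}(a,x_a)=f_a$, and divide the remaining mass of each $x$ equally among $m\ge k$ new letters. By Jensen's inequality, $V_g(P_U)\le V_{\gb}(f)+\gb(k/m)$. Never guessing a new letter gives $V_g(P_{UY}(\cdot,y))\ge V_g(f^y)$. Let $m\to\infty$.
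\end{proof}

The next lemma is a standard rounding argument of Shapley--Folkman type.

\begin{lemma}[Rounding]\label{lem:round}
Let $f\ge0$, $t\in(0,1]^{\cU}$, and $\eta>0$. There are $u_0\in\cU$ and $t'_u\in[0,1]$, $u\ne u_0$, with
\[
\sum_{u\ne u_0}t'_u\le\sum_ut_u,\qquad Gf_{u_0}+\sum_{u\ne u_0}f_ug(t'_u)\ge\sum_uf_u\gb(t_u)-\eta.
\]
If $|\cU|\ge2$, then
\begin{equation}\label{eq:round}
V_{\gb}(f)\ge V_g(f)\ge\max\big\{V_{\gb}(f)-G\max_uf_u,\ \tfrac12V_{\gb}(f)\big\}.
\end{equation}
If $g$ is non-decreasing, then $V_g(f)\ge(1-1/k)V_{\gb}(f)$.
\end{lemma}
\begin{proof}
Choose finitely valued $T_u$ with $\E T_u\le t_u$ and $\sum_uf_u\E g(T_u)\ge\sum_uf_u\gb(t_u)-\eta$. Among laws on the same finite sets, maximize $\sum_uf_u\E g(T_u)$ subject to $\sum_u\E T_u\le\sum_ut_u$. Apart from non-negativity, this linear program has $|\cU|+1$ constraints. An optimal vertex therefore has at most $|\cU|+1$ non-zero entries. So every $T_u$, except possibly one $T_{u_0}$, is a constant $t'_u$. This proves the first claim.

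By continuity, $V_{\gb}$ is a supremum over $t\in(0,1]^{\cU}$ with $\sum_ut_u\le k$. Completing $t'$ by $t'_{u_0}=(1-\sum_{u\ne u_0}t'_u)_+$ gives an element of $\mathcal T_k$. Hence $V_g\ge V_{\gb}-G\max_uf_u$. Assigning any $s$ to the heaviest letter and $1-s$ to another shows $V_g\ge G\max_uf_u$. Adding the two inequalities gives $2V_g\ge V_{\gb}$. For the last claim, with $k\ge2$, round $(1-1/k)t$ and set $t'_{u_0}=1$, noting that $g(1)=G$.
\end{proof}

\begin{lemma}[Index one]\label{lem:one}
For every $L>1$, the following are equivalent: (i) $\rho=1$; (ii) $\limsup_{t\downarrow0}\gb(Lt)/\gb(t)=L$; (iii) $\sup_{0<t\le1/L}\gb(Lt)/\gb(t)=L$.
\end{lemma}
\begin{proof}
The ratio never exceeds $L$. If (ii) fails, then $\gb(Lt)\le L^\sigma\gb(t)$ for some $\sigma\in(0,1)$ and all small $t$. Iteration and monotonicity give $K_\sigma<\infty$, so (i) fails. Clearly (ii) implies (iii). For $M>1$ and $t\le1/L$, concavity gives
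\[
\gb(t/M)\le\gb(t)-\frac{1-1/M}{L-1}\big(\gb(Lt)-\gb(t)\big).
\]
Under (iii), it follows that $\sup_t\gb(t)/\gb(t/M)\ge M$. Thus $K_\sigma\ge M^{1-\sigma}$ for all $M>1$, which gives (i).
\end{proof}

The following is a case of the existence theorem for P\'olya peaks~\cite{DS}. We include a proof.

\begin{lemma}[Peaks]\label{lem:peak}
There are positive $\tau_n\to0$ such that $\liminf_n\gb(s\tau_n)/\gb(\tau_n)\ge s^\rho$ for every $s>0$.
\end{lemma}
\begin{proof}
The function $\phi(v)=\log\gb(e^{-v})+\rho v$ is $1$-Lipschitz on $[0,\infty)$. It suffices to find, for each $n$, a point $v\ge n$ with $\phi(w)\ge\phi(v)-1/n$ whenever $|w-v|\le n$, and to put $\tau_n=e^{-v}$.

Suppose there is none. From any point of $[n,\infty)$ we can then take a step of length at most $n$ that lowers $\phi$ by more than $1/n$. Start at $v\ge n$ and repeat while in $[n,\infty)$. With $\delta=1/(2n^2)$, finiteness of $K_{\rho+\delta}$ gives $\phi(w)\ge-\delta w-O(1)$. After $j$ steps, therefore, $\phi(v)-j/n\ge-\delta(v+jn)-O(1)$. So $j$ is bounded, and the walk ends below $n$.

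Let $n\le w\le v$. The first point of the walk below $w$ is within $n$ of $w$, and is reached after at least $(v-w)/n$ steps. Hence $\phi(w)\le\phi(v)-(v-w)/n^2+n$. By the Lipschitz property, this holds for all $0\le w\le v$ with a larger additive constant. That means $K_{\rho-1/n^2}<\infty$, contrary to the definition of $\rho$.
\end{proof}

\section{Proofs for Section~\ref{sec:renyi}}
\subsection{Proof of Theorem~\ref{thm:index}}\label{app:index}
\emph{Upper bound.} Let $Q$ attain \eqref{eq:center} for $\alpha=1/(1-\sigma)$. H\"older's inequality gives, for all $x$ and all $a_y\ge0$,
\begin{equation}\label{eq:holder}
\sum_yW(y|x)a_y^\sigma\le e^{\sigma D_\alpha(W_x\|Q)}\Big(\sum_yQ(y)a_y\Big)^\sigma\le e^{E_\sigma}\Big(\sum_yQ(y)a_y\Big)^\sigma.
\end{equation}
Assume $K_\sigma<\infty$ and take $a_y=\gb(t_y)^{1/\sigma}$. If $\bar t>0$, then $a_y\le(K_\sigma\gb(\bar t))^{1/\sigma}(1+t_y/\bar t)$, so $\sum_yQ(y)a_y\le2(K_\sigma\gb(\bar t))^{1/\sigma}$. This last bound is immediate if $\bar t=0$. Lemma~\ref{lem:mix} gives $\Lk_{\gb}\le E_\sigma+\log(2K_\sigma)$, and \eqref{eq:round} gives $\Lk_g\le\Lk_{\gb}+\log2$.

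\emph{Lower bound.} For $\rho=0$ this is \eqref{eq:trivial}. Let $\rho>0$, so that $\gb(0)=0$. There are two cases.

Suppose first that $\gb(t)\le ct$ for some $c$, so that $\rho=1$. The numbers
\[
\Psi_m=\sup\Big\{\sum_{i=1}^mg(t_i):t\in[0,1]^m,\ \sum_it_i\le k\Big\}
\]
increase to a limit $\Psi\in[G,ck]$. Form $U$ by splitting each $x$ into $m_x=\lceil NP_X(x)\rceil$ equally likely letters. Then $V_g(P_U)\le\Psi/N$. For every $x$ and $y$,
\[
V_g(P_{UY}(\cdot,y))\ge\frac{P_X(x)}{m_x}W(y|x)\Psi_{m_x-1},
\]
where one letter is reserved to meet the constraint $\sum_ut_u\ge1$. Choose the best $x$ for each $y$ and let $N\to\infty$. This gives $\Lk_g\ge E_1$.

Otherwise $\gb(t)/t\to\infty$ as $t\downarrow0$. Fix a distribution $P$ of full support on $\cX$, and numbers $s_{xy}>0$ with $\sum_xP(x)s_{xy}<1$ for each $y$. With $\tau_n$ from Lemma~\ref{lem:peak}, take a configuration with $N_x=\lceil kP(x)/\tau_n\rceil$ letters of weight $1$ and label $x$. Put $N=\sum_xN_x\ge k/\tau_n$. Jensen's inequality gives $V_{\gb}(f)\le N\gb(\tau_n)$. For large $n$, assigning $s_{xy}\tau_n$ to each letter with label $x$ uses a total of at most $k$. By \eqref{eq:round},
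\[
V_g(f^y)\ge\sum_xN_xW(y|x)\gb(s_{xy}\tau_n)-G.
\]
Since $N\gb(\tau_n)\to\infty$ and $N_x/N\to P(x)$, Lemmas~\ref{lem:pad} and~\ref{lem:peak} give
\[
\exp\Lk_g\ge\sum_y\sum_xP(x)W(y|x)s_{xy}^\rho.
\]
The supremum of the inner sum over $(s_{xy})_x$ is $(\sum_xP(x)W(y|x)^{1/(1-\rho)})^{1-\rho}$ if $\rho<1$, and $\max_xW(y|x)$ if $\rho=1$. Taking the supremum over $P$ proves $\Lk_g\ge E_\rho$.

\emph{Rate.} Apply \eqref{eq:sandwich} to the product channel and use additivity. The constant $K_\sigma$ depends on neither $n$ nor $k_n$. Let $n\to\infty$ and then $\sigma\downarrow\rho$, or take $\sigma=1$ if $\rho=1$. \qed

\subsection{Proof of Theorem~\ref{thm:iff}}\label{app:iff}
Conditions (b) and (c) are equivalent by Lemma~\ref{lem:one}. Condition (c) implies (a) by \eqref{eq:trivial} and \eqref{eq:sandwich}. If $\rho<\sigma<1$, the noiseless channel on $M$ letters has $\Lk_g\le\sigma\log M+\log(4K_\sigma)<\log M$ for large $M$, so (a) fails.

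Now let $g$ be regular with $\rho<1$, and let $X$ and $Y$ be dependent. Then $L=\sum_y\max_xW(y|x)>1$. By Lemma~\ref{lem:one}, $r=\sup_{0<t\le1/L}g(Lt)/g(t)<L$. For $Q(y)=\max_xW(y|x)/L$,
\[
\sum_yW(y|x)g(t_y)\le g\Big(\sum_yW(y|x)t_y\Big)\le g(\min\{1,L\bar t\})\le r\,g(\bar t).
\]
Lemma~\ref{lem:mix} gives $\Lk_g\le\log r<\log L$. \qed

\subsection{Proof of Theorem~\ref{thm:renyi}}\label{app:renyi}
\emph{Sufficiency.} Condition \eqref{eq:h} forces $h(0+)=0$, so $h$ and $g$ are regular. Lemma~\ref{lem:one} gives $\rho(h)=1$. Hence $\rho(g)=\sigma$ and $\Lk_g\ge E_\sigma$. By \eqref{eq:holder} with $a_y=h(t_y)$ and concavity of $h$, we have $\sum_yW(y|x)g(t_y)\le e^{E_\sigma}g(\bar t)$. Lemma~\ref{lem:mix} gives $\Lk_g\le E_\sigma$.

\emph{Necessity for $k\ge2$.} The rate in Theorem~\ref{thm:index}, for a noiseless channel, shows that $\rho(g)=\sigma$. Thus $\gb(0)=0$ and $\gb(t)/t\to\infty$. Let $\lambda_n$ be the slope of a supporting line of $\gb$ at $\tau_n$. By Lemma~\ref{lem:peak}, each limit point $\xi$ of $\lambda_n\tau_n/\gb(\tau_n)\in[0,1]$ satisfies $1+\xi(s-1)\ge s^\sigma$ for all $s>0$. So $\xi=\sigma$, and in particular $\lambda_n\to\infty$.

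We claim that for all $a,b\in[0,1]$,
\begin{equation}\label{eq:mid}
g(a)^{1/\sigma}+g(b)^{1/\sigma}\le2\,\gb(c)^{1/\sigma},\qquad c=\tfrac{a+b}2.
\end{equation}
We may assume $a\ne b$. Then $0<c<1$ and $\theta=k-2c>0$. Let $\lambda\ge0$ be the slope of a supporting line of $\gb$ at $c$. Consider the binary symmetric channel with $W(x|x)=w\in(0,1)$. Taking $Q$ uniform in \eqref{eq:center} gives
\[
\exp\Lk_g=e^{E_\sigma}\le r:=2^\sigma\big(w^\alpha+(1-w)^\alpha\big)^{1/\alpha}.
\]
Choose $s_0,s_1>0$ with $s_0+s_1=2$ and $ws_0^\sigma+(1-w)s_1^\sigma=r$, by the equality case of H\"older's inequality.

Give each input one heavy letter of weight $1$ and $N=\lfloor\theta/(2\tau_n)\rfloor$ light letters of weight $\lambda/\lambda_n$. Omit the light letters if $\lambda=0$. We have $2N(\lambda/\lambda_n)\gb(\tau_n)\to D:=\lambda\theta/\sigma$. After weighting, all the supporting lines have slope $\lambda$, so
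\[
V_{\gb}(f)\le2\gb(c)+2N\frac\lambda{\lambda_n}\gb(\tau_n)+\lambda(k-2c-2N\tau_n)=2\gb(c)+D+o(1).
\]
Given $y$, assign $a$ and $s_0\tau_n$ to the heavy and light letters with label $y$, and $b$ and $s_1\tau_n$ to the others. The total is at most $k$. Rounding only the light letters by Lemma~\ref{lem:round} costs at most $G\lambda/\lambda_n=o(1)$. Hence
\[
\sum_yV_g(f^y)\ge2\big(wg(a)+(1-w)g(b)\big)+Dr-o(1).
\]
Lemma~\ref{lem:pad} now gives $wg(a)+(1-w)g(b)\le r\gb(c)$. As $w$ is arbitrary, the duality of $\ell_\alpha$ and $\ell_{1/\sigma}$ yields \eqref{eq:mid}.

Let $g^+(t)=g(t+)$ for $t<1$, and $g^+(1)=g(1)$. This function is upper semicontinuous and lies between $g$ and $\gb$. By continuity of $\gb$, it satisfies \eqref{eq:mid} in place of $g$. The set $\{g^+<\gb\}$ is open and contains neither $0$ nor $1$. Suppose it has a component $(a,b)$. Then $g^+=\gb$ at $a$ and $b$. Moreover $\gb$ is affine on $[a,b]$, since otherwise replacing a short arc by its chord would contradict minimality. Strict convexity of $v\mapsto v^{1/\sigma}$ and \eqref{eq:mid} force $\gb(a)=\gb(b)$. But then $g^+\ge g^+(a)=\gb$ on $(a,b)$, a contradiction.

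So $g^+=\gb$, and monotonicity and continuity give $g=\gb$. By \eqref{eq:mid}, the continuous function $h$ is concave. Finally, $\rho(h)=\rho(g)/\sigma=1$, and Lemma~\ref{lem:one} gives \eqref{eq:h}.

\emph{Failure of the converse for $k=1$.} Let $\chi\ge0$ be smooth, non-zero, and supported in $(0,1/40)$. Put $g(t)=\sqrt t-\delta\chi(\sqrt{1-t})$, with $\delta>0$ so small that $v\mapsto g(1-v^2)$ has second derivative at most $-1/2$ on $[0,1)$. Then $g$ is a non-decreasing gain of index $1/2$, and $g^2$ is not concave. By Theorem~\ref{thm:index}, it suffices to show $\mathcal L_g^{(1)}\le E_{1/2}=:\log r$.

Let $f=P_U$, with largest entry $f_1$ and remaining entries $f_{-1}$, and put $z=\|f_{-1}\|_2/f_1$. Draw $Y$ from an optimal $Q$ in \eqref{eq:center} for $\alpha=2$, and let $L_u=P_{Y|U}(Y|u)/Q(Y)$. Then $\E L_u=1$ and $\E L_u^2\le r^2$. We must show $\E V_g(fL)\le rV_g(f)$, where $fL$ is the entrywise product. If $z\ge1/20$, the strategy $t_u=f_u^2/\|f\|_2^2$ avoids the perturbation. Then $\E V_g(fL)\le\E\|fL\|_2\le r\|f\|_2=rV_g(f)$.

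Let $z<1/20$, and define $\mu(s)=\max_{v\in[0,1]}(g(1-v^2)+sv)$ for $s\ge0$. Then $\mu(0)=1$. The derivative $\mu'$ is the maximizing $v$, so it lies in $[0,1]$, vanishes at $0$, and is $2$-Lipschitz. Put $\bar L=\|(fL)_{-1}\|_2/\|f_{-1}\|_2$, so that $\E\bar L\ge1$ and $\E\bar L^2\le r^2$. By the Cauchy--Schwarz inequality,
\[
V_g(fL)\le f_1L_1\mu(z\bar L/L_1),\qquad V_g(f)=f_1\mu(z),
\]
with the limiting value at $L_1=0$. Equality holds in the second relation because the other letters receive a total of $\mu'(z)^2\le1/100$. If $r\ge2$, the bound $\mu(s)\le1+s$ gives $\E V_g(fL)\le f_1(1+zr)\le rV_g(f)$. If $r<2$, put $\nu=r^2-1\le3(r-1)$ and $\Lambda=\bar L-L_1$. Then $0\le\E\Lambda\le r-1$, $\E\Lambda^2\le4\nu$, and $\Pr(L_1<1/2)\le4\nu$. Taylor's formula gives
\[
L_1\mu(z\bar L/L_1)\le L_1\mu(z)+z\mu'(z)\Lambda+\min\{z^2\Lambda^2/L_1,\ z|\Lambda|\}.
\]
Use the first term of the minimum when $L_1\ge1/2$ and the second otherwise. The expectation is at most $\mu(z)+z(r-1)+8z^2\nu+4z\nu\le\mu(z)+r-1\le r\mu(z)$. \qed

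\subsection{Proof of Theorem~\ref{thm:alpha}}\label{app:alpha}
For $\alpha>1$, apply Theorem~\ref{thm:renyi} with $h(t)=t$. Let $\alpha<1$, so that $\sigma<0$ and the ratio in the definition is $\min\E[t_{UY}^\sigma]/\min\E[t_U^\sigma]$. Let $Q$ attain \eqref{eq:center}. Whenever $\sum_yW(y|x)t_y^\sigma$ is finite, H\"older's inequality gives
\[
\sum_yW(y|x)^\alpha Q(y)^{1-\alpha}\le\Big(\sum_yW(y|x)t_y^\sigma\Big)^\alpha\,\bar t^{\,1-\alpha}.
\]
Thus $\sum_yW(y|x)t_y^\sigma\ge e^{\sigma C_\alpha}\bar t^{\,\sigma}$. Averaging as in Lemma~\ref{lem:mix} shows that the ratio is at least $e^{\sigma C_\alpha}$. Applying the decreasing map $\frac1\sigma\log$ gives the upper bound.

For the lower bound, split each $x$ into $m_x\ge k$ equally likely letters. Subject only to $\sum_ut_u\le k$, the sum $\sum_uf_ut_u^\sigma$ is minimized by $t_u=kf_u^\alpha/\sum_vf_v^\alpha$, with value $k^\sigma(\sum_uf_u^\alpha)^{1/\alpha}$. For $f=P_U$ and $f=P_{UY}(\cdot,y)$, each entry is repeated at least $k$ times, so this $t$ is feasible. The leakage of this $U$ is therefore the objective in \eqref{eq:cap} at $P(x)\propto P_X(x)^\alpha m_x^{1-\alpha}$. Such distributions are dense in the simplex. \qed

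\section{Proofs for Section~\ref{sec:radius}}\label{app:radius}
Let $\Gamma(\mu)=\E\min\{k,\mathrm{Poi}(\mu)\}$. Since $\Gamma'(\mu)=\Pr(\mathrm{Poi}(\mu)<k)$, this function is strictly increasing and strictly concave, with $\Gamma(0)=0$. The identity $\E(k-\mathrm{Poi}(k))_+=k\Pr(\mathrm{Poi}(k)=k)$ gives $\Gamma(k)=k\gamma_k$.

\subsection{Proof of Theorem~\ref{thm:radius}}
\emph{Upper bound.} Apply Lemma~\ref{lem:mix} with an optimal $Q$ in \eqref{eq:R}, with $r=e^{R_g}$, and with $d_x=\max_t[\sum_yW(y|x)g(t_y)-rg(\bar t)]$. Then \eqref{eq:R} says that $\sum_xP_X(x)d_x\le0$. If $g(0)=0$, every $d_x$ is non-negative, for any $Q$ and $r$. Their average is then at most zero exactly when each of them is, which proves \eqref{eq:Dg}.

\emph{Duality.} By \eqref{eq:trivial}, we may assume $R_g>0$. Fix $1\le r<e^{R_g}$. The function
\[
F(Q,t)=\sum_{x,y}P_{XY}(x,y)g(t_{xy})-r\sum_xP_X(x)g\Big(\sum_yQ(y)t_{xy}\Big)
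\]
is continuous and convex in $Q$, and for each $Q$ it is positive for some $t$. By compactness, finitely many arrays $t^j$ suffice for all $Q$. The minimax theorem gives a distribution $\pi$ with $\sum_j\pi_jF(Q,t^j)>0$ for every $Q$. Discard the $j$ with $\pi_j=0$. Let $J\sim\pi$ be independent of $(X,Y)$, put $Z=(X,J)$, and write $t_{zy}=t^j_{xy}$ for $z=(x,j)$. Let $A=\E g(t_{ZY})$.

The convex hull of the vectors $(t_{zy})_z$, $y\in\cY$, is thus disjoint from the non-empty closed convex set
\[
\mathcal C=\{s\in[0,\infty)^{\mathcal Z}:r\,\E g(\min\{s_Z,1\})\ge A\}.
\]
Separate the two sets strongly by a vector $m$. Since $\mathcal C$ is closed under increasing coordinates, $m\ge0$. After rescaling $m$ and slightly increasing its entries, we have $m_z>0$ for all $z$, $\sum_zm_zt_{zy}<1$ for all $y$, and $\sum_zm_zs_z>1$ on $\mathcal C$. Consequently
\begin{equation}\label{eq:B}
B:=\max\Big\{\E g(s_Z):s\in[0,1]^{\mathcal Z},\ \sum_zm_zs_z\le1\Big\}<A/r.
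\end{equation}

\emph{Many guesses.} Form $U$ by splitting each $z$ into $\lceil km_z\rceil$ equally likely letters. For large $k$, assigning $t_{zy}$ to the letters of type $z$ uses a total of at most $k$. So the numerator in \eqref{eq:def} is at least $A$. Averaging any strategy within types and using Jensen's inequality shows that the denominator is at most $B$. Hence $\Lk_g>\log r$ for all large $k$, which proves the limit. For non-decreasing $g$ and $k\ge2$, Lemma~\ref{lem:round} gives $|\Lk_g-\Lk_{\gb}|\le\log\frac k{k-1}$. This proves the last assertion of the theorem.

\emph{A fixed number of guesses.} Let $g$ be regular with $g(0)=0$. Take independent $N_z\sim\mathrm{Poi}(km_z)$. Form a random configuration with $N_z$ letters of type $z=(x,j)$, each of weight $P_Z(z)/(km_z)$ and label $x$. The empty configuration has value zero.

By concavity, some optimal strategy for $V_g(f)$ gives all letters of type $z$ the same probability $s_z$, which depends on the configuration. Put $s'_z=\E[N_zs_z]/(km_z)\in[0,1]$. Then $\sum_zm_zs'_z\le1$, and Jensen's inequality gives
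\begin{equation}\label{eq:prior}
\E V_g(f)=\sum_zP_Z(z)\,\E\Big[\frac{N_z}{km_z}g(s_z)\Big]\le\sum_zP_Z(z)g(s'_z)\le B.
\end{equation}

Now fix $y$. For the types with $t_{zy}>0$, put $v_z=P_{ZY}(z,y)g(t_{zy})/(km_zt_{zy})$. By concavity, a letter of type $z$ that receives probability $s\le t_{zy}$ earns at least $v_zs$. Spend the budget $k$ in decreasing order of $v_z$, giving each letter at most $t_{zy}$. This shows
\[
V_g(f^y)\ge\int_0^\infty\min\{k,S_\theta\}\,d\theta,\qquad S_\theta=\sum_{z:v_z>\theta}N_zt_{zy}.
\]
Retain each letter counted in $S_\theta$ independently with probability $t_{zy}$. The number retained is Poisson with mean $\E S_\theta\le k$, and its conditional mean given the configuration is $S_\theta$. Jensen's inequality and concavity of $\Gamma$ give $\E\min\{k,S_\theta\}\ge\Gamma(\E S_\theta)\ge\gamma_k\E S_\theta$. Also $\int_0^\infty\E S_\theta\,d\theta=\sum_zP_{ZY}(z,y)g(t_{zy})$. Summing over $y$ and using \eqref{eq:B} and \eqref{eq:prior},
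\[
\E\sum_yV_g(f^y)\ge\gamma_kA>\gamma_kr\,\E V_g(f).
\]
Some non-empty configuration therefore has ratio greater than $\gamma_kr$. Apply Lemma~\ref{lem:pad} and let $r\uparrow e^{R_g}$. \qed

\subsection{Proof of Corollary~\ref{cor:shift}}
Let $\cX=\{1,2\}$ with $P_X(1)=p^*$. Put $L=\sum_y\max_xW(y|x)$, $\theta=p^*/(1+p^*)$, and $r=1+\theta(L-1)$. The claimed value is $\log r$. Define the distribution $Q$ by $rQ=W_2+\theta(W_1-W_2)_+$. Lemma~\ref{lem:mix} applies with $d_x=1-r+\sum_y(W(y|x)-rQ(y))_+$, because
\[
\sum_xP_X(x)d_x=1-r+p^*(1-\theta)(L-1)=0.
\]
For the lower bound, split off $k$ letters of mass $p^*/k$ from each input, and divide what remains into smaller letters. The denominator in \eqref{eq:def} is $1+p^*$, and the numerator is at least $1+p^*L$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Write $V_1$ and $V_\epsilon$ for the functionals of the gains $t$ and $t^\epsilon$. Thus $V_1(f)$ is the sum of the $k$ largest entries of $f$, or of all entries if there are fewer. For a list $S=(x_1,\dots,x_j)$ of inputs, with repetitions allowed, put $\Phi(S)=\sum_yV_1\big((W(y|x_i))_{i\le j}\big)$.

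\begin{lemma}\label{lem:cover}
Suppose that $\Phi(S)\le r(\min\{k,j\}+bj)$ for every $j$ and every list $S$ of length $j$. Then $g(t)=t+bt^\epsilon$ satisfies
\[
\exp\Lk_g\le\kappa(r+1),\qquad\kappa=\frac{(|\cY|/\epsilon)^\epsilon}{1-\epsilon}.
\]
\end{lemma}
\begin{proof}
Let $f=P_U$ and $f^y=P_{UY}(\cdot,y)$. Mixing the optimal strategies for $V_1(f)$ and $V_\epsilon(f)$ with weights $1-\epsilon$ and $\epsilon$ gives
\[
V_g(f)\ge(1-\epsilon)\epsilon^\epsilon\big(V_1(f)+bV_\epsilon(f)\big).
\]
On the other hand, $V_g(f^y)\le V_1(f^y)+bV_\epsilon(f^y)$. Mixing strategies uniformly over $y$ gives $\sum_yV_\epsilon(f^y)\le|\cY|^\epsilon V_\epsilon(f)$.

Let $\cA$ be the union over $y$ of the letters used in $V_1(f^y)$. Since $|\cA|\le k|\cY|$, we can assign $1/|\cY|$ to every letter of $\cA$. Hence $\sum_{u\in\cA}f_u\le|\cY|^\epsilon V_\epsilon(f)$. The vector $(f^y_u)_{u\in\cA}$ is the mean of $(f_uW(y|x_u))_{u\in\cA}$ for random labels $x_u\sim P_{X|U=u}$. For fixed labels, let $S_\theta$ list the labels of the $j_\theta$ letters of $\cA$ with $f_u>\theta$. Convexity and homogeneity of $V_1$ give
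\[
\sum_yV_1(f^y)\le\E\int_0^\infty\Phi(S_\theta)\,d\theta\le r\int_0^\infty(\min\{k,j_\theta\}+bj_\theta)\,d\theta\le r\big(V_1(f)+b|\cY|^\epsilon V_\epsilon(f)\big).
\]
So $\sum_yV_g(f^y)\le(r+1)|\cY|^\epsilon(V_1(f)+bV_\epsilon(f))$, and the lemma follows.
\end{proof}

Write the tangent to $\Gamma$ at $k$ as $\beta(k+c\mu)$. Then $\beta,c>0$, and
\begin{equation}\label{eq:tangent}
\Gamma(\mu)\le\beta(k+c\mu)\quad(\mu\ge0),\qquad\beta(1+c)=\gamma_k.
\end{equation}

\emph{Part (a).} Fix an integer $M>1/\beta$ and put $b=c/(M-1)$. Let $X$ be uniform on $\{1,\dots,n\}$. Let $H$ be an independent, uniformly random map from this set to $\{1,\dots,M\}$, and let $Y=(H,H(X))$. If $x$ occurs $j_x$ times in a list $S$ of length $j$, then
\[
\Phi(S)=M\,\E\min\Big\{k,\sum_xj_xB_x\Big\},
\]
where the $B_x$ are independent Bernoulli variables of mean $1/M$. Among laws on $[0,j_x]$ with mean $j_x/M$, that of $j_xB_x$ minimizes the expectation of every concave function. So we may replace the sum by $\mathrm{Bin}(j,1/M)$ to get an upper bound. This variable is stochastically dominated by $\mathrm{Poi}(j/(M-1))$, because $1-e^{-1/(M-1)}\ge1/M$. Thus \eqref{eq:tangent} gives $\Phi(S)\le M\beta(k+bj)$. Also $\Phi(S)\le j\le M\beta j$. Lemma~\ref{lem:cover} therefore gives $\exp\Lk_g\le\kappa(M\beta+1)$.

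In \eqref{eq:R}, for $y=(H,i)$, take $t_{xy}=1$ if $H(x)=i$ and $|H^{-1}(i)|\le n/(M-1)$, and $t_{xy}=0$ otherwise. By the law of large numbers, the numerator is at least $1-o(1)$ as $n\to\infty$, uniformly in $\epsilon$. For every $Q$, Jensen's inequality bounds the denominator by $g(1/(M-1))\le(1+c)/(M-1)$. Hence
\[
\exp(\Lk_g-R_g)\le(1+o(1))\,\kappa\,\frac{(M\beta+1)(1+c)}{M-1}.
\]
Let $\epsilon\to0$, then $n\to\infty$, and then $M\to\infty$. The right side tends to $\gamma_k$. Together with \eqref{eq:gap}, this proves (a).

\emph{Part (b).} We use the following case of \cite[Proposition~3.2]{EFS}. Fix $\delta\in(0,1/e)$. Given an integer $M$ and a family of subsets of a finite set $\cY$, each of size $|\cY|/M$, it is NP-hard to distinguish between these two cases:
\begin{itemize}
\item[(i)] some $M$ of the sets cover $\cY$;
\item[(ii)] for every $j\le2M$, any $j$ sets cover at most a fraction $1-e^{-j/M}+\delta$ of $\cY$.
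\end{itemize}
Take $\delta$ rational. Instances with $M\le1/\delta$ can be decided by enumeration, so assume $M>1/\delta$. Let $X$ be a uniformly chosen set of the family, and let $Y$ be a uniformly chosen element of $X$. Take $k=1$, $\epsilon=\delta/|\cY|$, and $b=c'/M$, where $c'\in[c,c+\delta]$ is a fixed rational number. Then $\kappa\to1$ as $\delta\to0$, uniformly in $|\cY|$.

In case (i), apply Lemma~\ref{lem:pad} to the $M$ covering sets, each with weight $1$. This gives
\[
\exp\mathcal L_g^{(1)}\ge\frac{g(1)}{g(1/M)}\ge\frac M{1+c'}.
\]
In case (ii), note that $\Phi(S)$ is $M$ times the fraction covered by $S$. Here $\Gamma(\mu)=1-e^{-\mu}$, $\beta=1-2/e$, and $\beta(1+2c)=1$. Using \eqref{eq:tangent} for $j\le2M$ and $\Phi(S)\le M$ for $j>2M$, we get $\Phi(S)\le M(\beta+\delta)(1+bj)$ for all $j\ge1$. Lemma~\ref{lem:cover} gives
\[
\exp\mathcal L_g^{(1)}\le\kappa M(\beta+2\delta).
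\]
As $\delta\to0$, the ratio of the two bounds tends to $1/(\beta(1+c))=1/\gamma_1$, uniformly over the instances. For a small fixed $\delta$, an interval of length $\ell<-\log\gamma_1$ containing $\mathcal L_g^{(1)}$ therefore distinguishes (i) from (ii). \qed

\end{document}
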